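\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\subjclass[2020]{37A20, 37A35, 37A05, 03E15}
\keywords{orbit equivalence, Kakutani equivalence, loosely Bernoulli, odometer}

\title{Almost integrable orbit equivalences and Kakutani classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
By a theorem of Belinskaya, two ergodic transformations with the same orbits and integrable cocycles are flip-conjugate. We replace integrability by an arbitrary non-summable bound on the tails of the cocycles. We show that every ergodic transformation then shares its orbits with continuum many pairwise non Kakutani equivalent transformations, and that these cannot be classified by countable structures. In particular there is no sublinear $\varphi$ for which $\varphi$-integrable orbit equivalence preserves the loosely Bernoulli property. For odometers the same examples serve for all $\varphi$, so this property is not even an invariant of sub-$L^1$ orbit equivalence.
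\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

All ergodic transformations of a standard probability space without atoms are orbit equivalent (Dye \cite{dye}). If the cocycles of the orbit equivalence are integrable, then one transformation is isomorphic to the other or to its inverse, that is, they are \emph{flip-conjugate} (Belinskaya \cite{bel}). We ask how much of this rigidity survives when the cocycles barely fail to be integrable.

\subsection{Cocycles of an orbit equivalence}
A \emph{transformation} is an invertible measure preserving map of a standard probability space $(X,\mu)$ without atoms. We write $\mathbb N=\{1,2,\dots\}$. If two ergodic transformations $T$ and $S$ have the same orbits, their \textbf{cocycles} are the integer valued functions given by
$$Sx=T^{c_{S|T}(x)}x,\qquad Tx=S^{c_{T|S}(x)}x.$$
Let $\varphi\colon\mathbb N\to[0,\infty)$. We say that $T$ and $S$ are \textbf{$\varphi$-integrably orbit equivalent} if they have isomorphic copies with the same orbits such that $\varphi(|c|)$ is integrable for both cocycles $c$. For $\varphi(k)=k^p$ this is $L^p$ orbit equivalence. The function $\varphi$ is \emph{sublinear} if $\varphi(k)/k\to0$. Two transformations are \textbf{sub-$L^1$ orbit equivalent} if they are $\varphi$-integrably orbit equivalent for every sublinear $\varphi$. The copies may depend on $\varphi$.

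We also use a finer scale of conditions. A \textbf{tail} is a non-increasing function $\tau\colon\mathbb N\to(0,\infty)$. Let $\mathcal O_\tau(T)$ be the set of transformations $S$ with the same orbits as $T$ such that both cocycles satisfy
\begin{equation}\label{tail}
\mu\{x\colon\ c(x)\neq1,\ |c(x)|\geq k\}\leq\tau(k)\quad\text{for every }k\in\mathbb N.
\end{equation}
If $\sum_k\tau(k)<\infty$, every element of $\mathcal O_\tau(T)$ is flip-conjugate to $T$ by Belinskaya's theorem.

\subsection{Kakutani equivalence}
Denote by $T_E$ the first return map of $T$ to a set $E$ of positive measure, with the normalized measure. Two ergodic transformations $T$ and $S$ are \textbf{Kakutani equivalent} if $T_E$ is isomorphic to $S_F$ for some $E$ and $F$. A transformation is \textbf{loosely Bernoulli} if it is Kakutani equivalent to an irrational rotation or to a Bernoulli shift. The loosely Bernoulli transformations form three Kakutani classes, according to whether the entropy is zero, positive and finite, or infinite. The first class contains the odometers and all rank-one systems. See Feldman \cite{feldman}, Katok \cite{katok} and Ornstein, Rudolph and Weiss \cite{orw}.

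\subsection{Comparing the two relations}
Carderi, Joseph, Le Ma\^itre and Tessera \cite{cjlt} proved that for sublinear $\varphi$ an ergodic $T$ is $\varphi$-integrably orbit equivalent to a transformation that is not flip-conjugate to it, provided that $T^n$ is ergodic for some $n\geq2$. They asked what happens without this assumption. Correia \cite{odomutants} answered the question for odometers. More recently Naryshkin and Petrakos \cite{np} showed that any two odometers are sub-$L^1$ orbit equivalent, and Correia and Petrakos \cite{cp} extended this to rank-one systems. These last results take place inside a single Kakutani class.

It is thus natural to ask whether cocycles that are close enough to being integrable force Kakutani equivalence, up to a flip. The closest result we know of is also due to Correia \cite{odomutants} (announced in \cite{rankone}): for $p<1/2$ the dyadic odometer is $L^p$ orbit equivalent to a transformation that is not loosely Bernoulli. As far as we know, the problem was open for every $p\in[1/2,1)$, even for the dyadic odometer.

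We solve it for every ergodic transformation and up to the exact threshold of Belinskaya's theorem (Theorem \ref{main}). \\

\noindent{\it Let $T$ be ergodic and let $\tau$ be a tail with $\sum_k\tau(k)=\infty$. Then $\mathcal O_\tau(T)$ meets continuum many Kakutani classes. Neither isomorphism nor Kakutani equivalence on $\mathcal O_\tau(T)$ is classifiable by countable structures.} \\

For instance, the cocycles can be taken in weak $L^1$, or with tails $O(1/(k\log k))$. The same conclusion follows for $\varphi$-integrable orbit equivalence with any sublinear $\varphi$ (Corollary \ref{phi}), which also answers the question of \cite{cjlt} in general. For non-classification results in the space of all ergodic transformations, see Foreman and Weiss \cite{fw} and Gerber and Kunde \cite{gk}.

One could still hope that Kakutani equivalence is recovered by requiring all sublinear $\varphi$ together. This is not the case (Theorem \ref{odo}). \\

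\noindent{\it Every odometer is sub-$L^1$ orbit equivalent to continuum many pairwise non Kakutani equivalent transformations, none of which is loosely Bernoulli.} \\

Part I contains the construction. We cut the orbits into nested blocks and permute the sub-blocks of each block, in a way that depends on its position in the next larger block. For odometers this is the scheme of Correia's odomutants \cite{odomutants}. We separate the resulting names by an induction of the kind introduced by Feldman \cite{feldman}. The new point is the choice of the permutations. Listing consecutive sub-blocks backwards, without reversing their contents, has bounded $L^1$ cost, and yet it destroys almost all common subsequences. Moreover this cost can be spread over as many scales as we like. In Part II we deduce the main results.

\vspace{1cm}
\addcontentsline{toc}{section}{\bf I. READING BACKWARDS.}
\centerline{\bf I. READING BACKWARDS.}
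\vspace{5mm}

\section{Cheap permutations with short common subsequences}

\subsection{Common subsequences}\label{cells}
The length of a word $u$ is $|u|$. A \emph{segment} of $u$ is a subword made of consecutive letters. We denote by $\Lambda(u,v)$ the length of a longest common subsequence of $u$ and $v$.

Suppose that $u=u_1\cdots u_p$ and $v=v_1\cdots v_q$ are concatenations, and fix a common subsequence, seen as an increasing matching between letters of $u$ and letters of $v$. We call $(i,i')$ a \textbf{cell} if some letter of $u_i$ is matched with a letter of $v_{i'}$. The cells form a chain for the product order, so there are at most $p+q-1$ of them. To each cell we attach the shortest segments of $u_i$ and $v_{i'}$ that contain the letters matched in that cell. Since the matching is increasing, the segments attached to different cells are disjoint. As a first consequence,
\begin{equation}\label{powers}
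\Lambda(a^p,b^q)\leq(p+q-1)\Lambda(a,b)
\end{equation}
for all words $a$ and $b$.

\subsection{Permutations}
Let $\pi$ be a permutation of $\{0,\dots,N+1\}$. For $0\leq i\leq N$ put
$$d_\pi(i)=|\pi(i+1)-\pi(i)|.$$
We say that $i$ is a \textbf{break} of $\pi$ if $\pi(i+1)\neq\pi(i)+1$. Reversal of digits is a known source of permutations with short common subsequences; see Beame, Blais and Huynh-Ngoc \cite{bbh}. We need a version with control on the breaks.

\begin{proposition}\label{perm}
Let $\theta$ be a tail with $\sum_k\theta(k)=\infty$, and let $B,J\geq2$ be integers. For every large enough $N$ there are involutions $\pi_1,\dots,\pi_J$ of $\{0,\dots,N+1\}$, fixing $0$ and $N+1$, with the following properties.
\begin{itemize}
\item[A.] For all $j$ and $k$, there are at most $\theta(k)N$ breaks $i$ of $\pi_j$ with $d_{\pi_j}(i)\geq k$.
\item[B.] For every $j$ we have $\sum_{i=0}^Nd_{\pi_j}(i)\leq6N$.
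\item[C.] If $j\neq j'$, every common subsequence of $\pi_j(1)\cdots\pi_j(N)$ and $\pi_{j'}(1)\cdots\pi_{j'}(N)$ has length at most $2N/B$.
\end{itemize}
\end{proposition}

\begin{proof}
A \emph{tile of order $m$} is an interval of integers $(aB^{m+1},(a+1)B^{m+1}]$ with $a\geq0$. It consists of $B$ consecutive \emph{slices} of length $B^m$. Its \emph{reversal} is the involution that maps the $s$-th slice increasingly onto the $(B+1-s)$-th slice. \\

\noindent{\it Step I. Choice of the orders.} Put $s_m=2B^{m+1}$. Since $\theta$ is non-increasing and not summable, $\sum_m\theta(s_m)B^{m+1}=\infty$. So there are finite intervals $I_1<I_2<\dots<I_J$ of positive integers such that
$$\sum_{m\in I_j}\theta(s_m)B^{m+1}\geq4(B+1).$$
For $m\in I_j$ let $p_m=\theta(s_m)-\theta(s_{m+1})$ if $m<\max I_j$, and $p_m=\theta(s_m)$ if $m=\max I_j$. Telescoping and summation by parts give
\begin{equation}\label{weights}
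\sum_{m\in I_j,\ s_m\geq k}p_m\leq\theta(k),\qquad
\sum_{m\in I_j}p_mB^{m+1}\geq\frac12\sum_{m\in I_j}\theta(s_m)B^{m+1}\geq2(B+1).
\end{equation}

\noindent{\it Step II. Construction.} Let $L=B^{1+\max I_J}$. Cut $\{1,\dots,N\}$ into the $\lfloor N/L\rfloor$ \emph{zones} $(aL,(a+1)L]$ and a remainder with fewer than $L$ points. Fix $j$. For large $N$, by (\ref{weights}),
$$\sum_{m\in I_j}\Big\lfloor\frac{p_mB^{m+1}}{B+1}\,\frac NL\Big\rfloor\geq\frac{2N}L-\#I_j\geq\frac NL.$$
Hence we can give each zone an order $m\in I_j$ in such a way that at most $\frac{p_mB^{m+1}}{B+1}\frac NL$ zones have order $m$. Cut each zone into tiles of its order. Let $\pi_j$ be the reversal on each of these tiles and the identity elsewhere. It uses at most $p_mN/(B+1)$ tiles of order $m$. \\

\noindent{\it Step III. Proof of A and B.} If $i$ is a break of $\pi_j$, then $\{i,i+1\}$ meets a tile and is not contained in a slice. Charge $i$ to a largest tile that meets $\{i,i+1\}$. Each tile is charged at most $B+1$ times. A point is moved by less than the length of its tile, so a break charged to a tile of order $m$ has $d_{\pi_j}(i)\leq s_m$. Therefore the number of breaks with $d_{\pi_j}(i)\geq k$ is at most $\sum_{m\in I_j,\,s_m\geq k}p_mN\leq\theta(k)N$. This is A.

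On a tile of order $m$ the function $\pi_j(i)-i$ is monotone and bounded in absolute value by $B^{m+1}$. Outside the tiles it vanishes. So its total variation is at most $4N$, and $\sum_id_{\pi_j}(i)\leq N+1+4N$. This gives B. \\

\noindent{\it Step IV. Proof of C.} Let $j>j'$. Every slice of a tile of $\pi_j$ is a union of tiles of $\pi_{j'}$, so it is invariant under $\pi_{j'}$. Take $a<a'$ in different slices of one tile of $\pi_j$. Then $\pi_j(a)>\pi_j(a')$ and $\pi_{j'}(a)<\pi_{j'}(a')$. As both maps are involutions, $a$ and $a'$ occur in opposite orders in the two words. So a common subsequence meets at most one slice of each tile of $\pi_j$. Its length is at most $N/B+L$, and this is at most $2N/B$ for large $N$.
\end{proof}

\subsection{Words}
Next we pass to an alphabet whose size does not depend on $J$ or $N$. We use the first moment argument for random words that goes back to Chv\'atal and Sankoff \cite{cs}.

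\begin{proposition}\label{word}
In Proposition \ref{perm}, if $N$ is large enough, there is a map $w\colon\{1,\dots,N\}\to\{1,\dots,8^B\}$ such that the words
$$u_j=w(\pi_j(1))\cdots w(\pi_j(N))$$
satisfy $\Lambda(u_j,u_{j'})\leq4N/B$ for $j\neq j'$. In particular $w$ takes each value at most $4N/B$ times.
\end{proposition}

\begin{proof}
Choose the values of $w$ independently and uniformly. Fix $j\neq j'$ and two lists of positions $i_1<\dots<i_l$ and $i'_1<\dots<i'_l$ with $l>4N/B$. There are at most $4^N$ such pairs of lists. Let $a_s=\pi_j(i_s)$ and $a'_s=\pi_{j'}(i'_s)$.

By Proposition \ref{perm}.C we have $a_s=a'_s$ for at most $2N/B$ indices $s$. The other pairs $\{a_s,a'_s\}$ are the edges of a multigraph without loops, with more than $2N/B$ edges and all degrees at most $2$. Removing one edge from each cycle leaves a forest with more than $N/B$ edges. So the probability that $w(a_s)=w(a'_s)$ for every $s$ is at most $(8^B)^{-N/B}=8^{-N}$.

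Thus the required bound fails with probability at most $J^24^N8^{-N}$, which is less than $1$ for large $N$. The last assertion holds because the occurrences of one letter form a common subsequence of $u_1$ and $u_2$.
\end{proof}

\section{Rearranging the orbits}\label{construction}

From now on $T$ is an ergodic transformation of $(X,\mu)$ and $\tau$ is a tail with $\sum_k\tau(k)=\infty$. We discard invariant null sets without further comment. Put
$$B_n=2^{n+6}\quad(n\geq1),\qquad K_n=8^{B_{n+1}}\quad(n\geq0).$$

\subsection{Blocks and types}\label{blocks}
We are going to choose sets $X=F_0\supset F_1\supset\cdots$ of positive measure. An \textbf{$n$-block} is a set $\{x,Tx,\dots,T^{r-1}x\}$, where $x\in F_n$ and $r$ is its first return time to $F_n$. The $(n-1)$-blocks contained in an $n$-block are its \emph{children}. Every $n$-block will have $Q_n$ or $Q_n+1$ children. We write $\ell_0=1$ and $\ell_n=Q_1\cdots Q_n$.

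Suppose that $F_{n-1}$ and $\ell_{n-1}$ are defined. The tail
$$\theta_n(k)=2^{-n}\tau(4B_n\ell_{n-1}k)$$
is not summable. Choose any integer $Q_n\geq2^{n+2}(B_n+2)$ so large that Propositions \ref{perm} and \ref{word} apply with
$$\theta=\theta_n,\qquad B=B_n,\qquad J=2K_n,\qquad N=N_n:=\lfloor(Q_n-2)/B_n\rfloor.$$
They give involutions $\pi_{n,1},\dots,\pi_{n,2K_n}$, a map $w_n$ with values in $\{1,\dots,K_{n-1}\}$, and words $u_{n,1},\dots,u_{n,2K_n}$.

Then choose any $F_n\subset F_{n-1}$ whose first return times under $T_{F_{n-1}}$ belong to $\{Q_n,Q_n+1\}$. Such a set exists. Indeed, by Rokhlin's lemma there is a set whose return times are at least $Q_n^2$, and every integer at least $Q_n^2$ is a sum of terms equal to $Q_n$ or $Q_n+1$.

Since $\prod_n(1+1/Q_n)<2$, every $n$-block $b$ satisfies
\begin{equation}\label{size}
\ell_n\leq\#b\leq2\ell_n.
\end{equation}
In particular $\mu(F_n)\to0$, so any two points of an orbit lie in a common block. We shall often use that, for a measurable function $f\geq0$,
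\begin{equation}\label{mass}
\sum_{x\in b}f(x)\leq C\,\#b\ \text{ for every $n$-block }b\quad\Longrightarrow\quad\int f\,d\mu\leq C.
\end{equation}

Cut each $n$-block, $n\geq1$, into $N_n+2$ consecutive \textbf{pieces}, numbered from $0$ to $N_n+1$. Piece $0$ is the first child. Each of the pieces $1,\dots,N_n$ consists of $B_n$ children and is called a \textbf{run}. Piece $N_n+1$ consists of the remaining children, and there is at least one of them.

The children in run $i$ are given the \textbf{type} $w_n(i)$. The other children, at most $B_n+2$ in number, are given the type $0$. In this way every $n$-block, $n\geq0$, has a type in $\{0,\dots,K_n\}$. Let $X_{n,j}$ be the union of the $n$-blocks of type $j$. By (\ref{size}), (\ref{mass}) and Proposition \ref{word},
\begin{equation}\label{types}
\mu(X_{n,0})\leq\frac{2(B_{n+1}+2)}{Q_{n+1}}\leq2^{-n-2},\qquad
\mu(X_{n,j})\leq\frac8{B_{n+1}}\leq2^{-n}\quad(j\geq1).
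\end{equation}

\subsection{Rearrangements}\label{rearr}
A \textbf{rearrangement} assigns in a measurable way to each $n$-block $b$, $n\geq1$, a permutation $\pi_b$ of $\{0,\dots,N_n+1\}$ that fixes $0$ and $N_n+1$. It defines a new list of the children of $b$: we list the pieces in the order $\pi_b(0),\dots,\pi_b(N_n+1)$, and we keep the order of the children inside each piece.

This gives a new linear order on each orbit. To compare two points, take the smallest block that contains both, and compare the children that contain them in the new list. Every block is an interval for the new order. The first and last children of a block are not moved, so by induction \emph{every block has the same first and last points in both orders}. It follows that the new order is isomorphic to $\mathbb Z$. Its successor map $S$ is a measurable bijection with the same orbits as $T$. Hence $S$ preserves $\mu$ and is ergodic.

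Let $D_n$ be the set of points that are last in their $(n-1)$-block but not in their $n$-block. These sets do not depend on the rearrangement. They form a partition of $X$, and $\mu(\bigcup_{m\geq n}D_m)\leq1/\ell_{n-1}$. Moreover
\begin{equation}\label{succ}
\begin{gathered}
\text{if $x\in D_n$, then $Sx$ is the first point of the child that follows}\\
\text{the child containing $x$ in the new list of the $n$-block of $x$.}
\end{gathered}
\end{equation}

\subsection{The family $S_\xi$}
Our parameter space is the Cantor space
$$\Xi=\prod_{n\geq1}\{0,1\}^{K_n},$$
whose elements we write as $\xi=(\xi_n(j))$, with $n\geq1$ and $1\leq j\leq K_n$. Let $S_\xi$ be the transformation given by the following rearrangement. If $b$ is an $n$-block of type $j\geq1$, then
$$\pi_b=\pi_{n,\,2j-\xi_n(j)}.$$
If $b$ has type $0$, then $\pi_b$ is the identity.

If $\xi_m=\xi'_m$ for all $m\leq n$, then $S_\xi=S_{\xi'}$ on $D_1\cup\dots\cup D_n$ by (\ref{succ}). So $\xi\mapsto S_\xi$ is continuous for the uniform metric $\mu\{S\neq S'\}$.

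\begin{proposition}\label{cocycle}
Let $c$ be either of the cocycles $c_{S_\xi|T}$ and $c_{T|S_\xi}$. For all $n,k\in\mathbb N$ the following holds.
\begin{itemize}
\item[A.] $\mu\{x\in D_n\colon c(x)\neq1,\ |c(x)|\geq k\}\leq2^{-n}\tau(k)$.
\item[B.] $\int_{D_n}|c|\,d\mu\leq25$.
\end{itemize}
In particular $S_\xi\in\mathcal O_\tau(T)$.
\end{proposition}

\begin{proof}
Fix an $n$-block $b$ and put $\pi=\pi_b$ and $M=4B_n\ell_{n-1}$. By (\ref{size}) a run of $b$ has at most $M/2$ points. Let $x\in D_n\cap b$ with $S_\xi x\neq Tx$. By (\ref{succ}), $b$ has non-zero type and $x$ is the last point of a piece.

Suppose first that $c=c_{S_\xi|T}$, and write this piece as $\pi(i)$. Then $S_\xi x$ is the first point of piece $\pi(i+1)$, and $i$ is a break. If $\pi(i+1)>\pi(i)$, then $c(x)-1$ is the total size of $d_\pi(i)-1$ runs. Otherwise $|c(x)|+1$ is the total size of $d_\pi(i)+1$ runs. In both cases
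\begin{equation}\label{jump}
|c(x)|\leq Md_\pi(i).
\end{equation}
Suppose now that $c=c_{T|S_\xi}$, and let $x$ be the last point of piece $i$. Then $Tx$ is the first point of piece $i+1$. Since $\pi$ is an involution, these two pieces occupy the places $\pi(i)$ and $\pi(i+1)$ in the new list. So again $i$ is a break and (\ref{jump}) holds.

For either cocycle, different points $x$ correspond to different breaks. By Proposition \ref{perm}.A, the number of such points with $|c(x)|\geq k$ is at most
$$\theta_n(\lceil k/M\rceil)N_n\leq2^{-n}\tau(k)\,\#b.$$
By Proposition \ref{perm}.B, the sum of $|c(x)|$ over all such points is at most
$$6MN_n\leq24\ell_n\leq24\,\#b.$$
At the other points of $D_n\cap b$ we have $c=1$. Now A and B follow from (\ref{mass}), and summing A over $n$ gives (\ref{tail}).
\end{proof}

\begin{proposition}\label{iso}
If $\sum_{n,j}2^{-n}|\xi_n(j)-\xi'_n(j)|<\infty$, then $S_\xi$ and $S_{\xi'}$ are isomorphic.
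\end{proposition}

\begin{proof}
Call a block \emph{discordant} if the two rearrangements assign different permutations to it. By (\ref{types}) and the Borel--Cantelli lemma, almost every point lies in only finitely many discordant blocks. So each orbit is partitioned into maximal discordant blocks and single points that lie in no discordant block.

Each part is a finite interval for both orders. The relative position of two different parts is decided in the smallest block that contains both. That block is not discordant, so this position is the same for both orders.

On each part, let $V$ be the unique bijection of the part onto itself that carries the order of $S_\xi$ to the order of $S_{\xi'}$. Then $V$ is a measurable bijection that preserves each orbit, so it preserves $\mu$. It carries one order to the other on the whole orbit, so $VS_\xi=S_{\xi'}V$.
\end{proof}

\section{Names and Kakutani classes}

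\subsection{Names}
Let $\Sigma=\{1,\dots,K_0\}$, and let $\Sigma^*$ be the set of finite words over $\Sigma$, including the empty word. The set
$$A=X\setminus\bigcup_{n\geq0}X_{n,0}$$
has measure at least $1/2$ by (\ref{types}). Define $f\colon X\to\Sigma^*$ as follows. If $x\in A$, then $f(x)$ is the type of the $0$-block $\{x\}$. Otherwise $f(x)$ is the empty word. A \textbf{$\xi$-name} is a word of the form
$$f(x)f(S_\xi x)\cdots f(S_\xi^{k-1}x).$$

Define words $W^\xi_{n,j}$, for $1\leq j\leq K_n$, by $W^\xi_{0,j}=j$ and
\begin{equation}\label{W}
W^\xi_{n,j}=\big(W^\xi_{n-1,t_1}\big)^{B_n}\cdots\big(W^\xi_{n-1,t_{N_n}}\big)^{B_n},\quad\text{where }t_1\cdots t_{N_n}=u_{n,\,2j-\xi_n(j)}.
\end{equation}
Their length is $h_n$, where $h_0=1$ and $h_n=B_nN_nh_{n-1}$. We call the powers in (\ref{W}) \emph{runs} too, and we say that $t_i$ is the type of the $i$-th run.

An $n$-block meets $A$ exactly when it and all the blocks that contain it have non-zero type. If it meets $A$ and has type $j$, then by induction on $n$ the values of $f$ along it, read in the order of $S_\xi$, spell $W^\xi_{n,j}$. Consequently, \emph{for every $n$, every $\xi$-name is a segment of a concatenation of words $W^\xi_{n,j}$}.

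The \emph{label} of $W^\xi_{n,j}$ is $2j-\xi_n(j)$ if $n\geq1$, and $j$ if $n=0$. Note that for $j\neq j'$ the words $W^\xi_{n,j}$ and $W^{\xi'}_{n,j'}$ have different labels, whatever $\xi$ and $\xi'$ are. Put
$$\beta_n=\sum_{m=1}^n\frac9{B_m}<\frac9{64}.$$

\begin{proposition}\label{sep}
Suppose that $W^\xi_{n,j}$ and $W^{\xi'}_{n,j'}$ have different labels. If $u$ is a segment of a power of the first word and $v$ is a segment of a power of the second, then
$$\Lambda(u,v)\leq\beta_n(|u|+|v|)+h_n.$$
\end{proposition}

\begin{proof}
For $n=0$ we have $\Lambda(u,v)=0$. Let $n\geq1$ and assume the statement for $n-1$. Write $B=B_n$, $N=N_n$, $h=h_{n-1}$ and $s=|u|+|v|$. Fix a common subsequence of $u$ and $v$, and cut both words along their runs. The word $u$ meets at most $|u|/(Bh)+2$ runs, and similarly for $v$. By Section \ref{cells} there are at most $s/(Bh)+3$ cells. \\

\noindent{\it Step I. Cells whose two runs have different types.} The induction hypothesis applies to the segments attached to such a cell. These segments are disjoint for different cells. So the number of matched pairs in all these cells is at most
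\begin{equation}\label{different}
\beta_{n-1}s+\Big(\frac s{Bh}+3\Big)h=\Big(\beta_{n-1}+\frac1B\Big)s+3h.
\end{equation}

\noindent{\it Step II. Cells whose two runs have the same type.} Go through these cells in increasing order. Select the first one, and then select a cell whenever both of its coordinates are larger than those of the last selected cell. Let $g$ be the number of selected cells. Each cell under consideration shares one of its runs with a selected cell. So these cells contain at most $2gBh$ matched pairs.

The selected cells give a common subsequence of length $g$ of the words
$$(u_{n,\,2j-\xi_n(j)})^p\quad\text{and}\quad(u_{n,\,2j'-\xi'_n(j')})^q,$$
where $p\leq|u|/h_n+2$ and $q\leq|v|/h_n+2$. The labels are different, so Proposition \ref{word} and (\ref{powers}) give $g\leq(s/h_n+3)\,4N/B$. Since $h_n=BNh$, we get
$$2gBh\leq\frac8Bs+\frac{24}Bh_n.$$

Adding this to (\ref{different}) completes the induction, because $3h+24h_n/B\leq27h_n/B\leq h_n$.
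\end{proof}

We say that $\xi$ and $\xi'$ are \textbf{opposite} if there is $n$ such that $\xi_n(j)\neq\xi'_n(j)$ for every $j$.

\begin{corollary}\label{opp}
If $\xi$ and $\xi'$ are opposite, there is a constant $C$ such that
$$\Lambda(u,v)\leq\tfrac14(|u|+|v|)+C$$
for every $\xi$-name $u$ and every $\xi'$-name $v$.
\end{corollary}

\begin{proof}
Take $n$ as in the definition. Then $W^\xi_{n,j}$ and $W^{\xi'}_{n,j'}$ have different labels for all $j$ and $j'$, including $j=j'$. The word $u$ is a segment of a concatenation of runs $(W^\xi_{n,j})^{B_{n+1}}$, and similarly for $v$. Cut along these runs and apply Proposition \ref{sep} to every cell. As in (\ref{different}) we obtain
$$\Lambda(u,v)\leq(\beta_n+1/B_{n+1})(|u|+|v|)+3h_n,$$
and $\beta_n+1/B_{n+1}<1/4$.
\end{proof}

\subsection{Each Kakutani class is small}
For an ergodic transformation $R$, let $\Xi(R)$ be the set of all $\xi$ such that $S_\xi$ is a factor of some ergodic transformation that is Kakutani equivalent to $R$.

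\begin{proposition}\label{small}
The set $\Xi(R)$ is a countable union of sets that contain no opposite pair. Consequently
\begin{itemize}
\item[A.] $\Xi(R)$ is meager in $\Xi$.
\item[B.] $\Xi(R)$ contains only countably many points of
$$\Xi_0=\{\xi\in\Xi\colon\ \xi_n\text{ is constant for every }n\}.$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $R$ act on $(Y,\nu)$. Let $\mathcal G$ be the set of measurable maps $g\colon Y\to\Sigma^*$ such that $\|g\|=\int|g|\,d\nu$ is positive and finite. We give it the distance
$$d(g,g')=\int_{\{g\neq g'\}}(|g|+|g'|)\,d\nu.$$
Sending $g$ to the function $(y,v)\mapsto|v|\,1_{\{g(y)=v\}}$ embeds $\mathcal G$ isometrically in $L^1(Y\times\Sigma^*)$, where $\Sigma^*$ has the counting measure. The image of $g$ has norm $\|g\|$. In particular $\mathcal G$ is separable. \\

\noindent{\it Step I. For each $\xi\in\Xi(R)$ there is $g_\xi\in\mathcal G$ such that $g_\xi(y)g_\xi(Ry)\cdots g_\xi(R^{k-1}y)$ is a $\xi$-name for almost every $y$ and every $k$.}

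Let $\tilde S$ be an ergodic extension of $S_\xi$ that is Kakutani equivalent to $R$, and let $\tilde f$ be the lift of $f$. Let $\Theta\colon F\to E$ be an isomorphism from $R_F$ to $\tilde S_E$. For $y\in F$ put
$$g_\xi(y)=\tilde f(x)\tilde f(\tilde Sx)\cdots\tilde f(\tilde S^{r-1}x),$$
where $x=\Theta y$ and $r$ is the first return time of $x$ to $E$. For $y\notin F$ let $g_\xi(y)$ be the empty word. The concatenations along $R$-orbits are $\xi$-names by construction. By Kac's formula $\|g_\xi\|$ is a positive multiple of $\mu(A)$, so $g_\xi\in\mathcal G$. \\

\noindent{\it Step II. If $\xi,\xi'\in\Xi(R)$ are opposite, then}
\begin{equation}\label{far}
d(g_\xi,g_{\xi'})\geq\tfrac12(\|g_\xi\|+\|g_{\xi'}\|).
\end{equation}

Write $g=g_\xi$ and $g'=g_{\xi'}$. The words $g(y)\cdots g(R^{k-1}y)$ and $g'(y)\cdots g'(R^{k-1}y)$ have a common subsequence formed by the terms at which $g$ and $g'$ agree. Apply Corollary \ref{opp}, divide by $k$ and use the ergodic theorem. This gives
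$$\int_{\{g=g'\}}|g|\,d\nu\leq\tfrac14(\|g\|+\|g'\|).$$
Since $d(g,g')=\|g\|+\|g'\|-2\int_{\{g=g'\}}|g|\,d\nu$, we obtain (\ref{far}). \\

\noindent{\it Step III.} By separability, countably many open balls with center $g_0$ and radius $\|g_0\|/4$ cover $\mathcal G$. Two points of such a ball are at distance less than $\|g_0\|/2$, and both have norm larger than $3\|g_0\|/4$. So they do not satisfy (\ref{far}). Sorting the points $\xi\in\Xi(R)$ according to a ball that contains $g_\xi$ proves the first assertion.

A set that is dense in a cylinder of $\Xi$ contains an opposite pair. Indeed, if the cylinder does not restrict level $n$, the set has a point with $\xi_n\equiv0$ and a point with $\xi_n\equiv1$. So a set without opposite pairs is nowhere dense, which proves A. Any two distinct points of $\Xi_0$ are opposite, which proves B.
\end{proof}

\vspace{1cm}
\addcontentsline{toc}{section}{\bf II. JUST OUTSIDE $L^1$.}
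\centerline{\bf II. JUST OUTSIDE $L^1$.}
\vspace{5mm}

\section{The threshold for an arbitrary ergodic transformation}

We recall Hjorth's theorem \cite[Theorem 3.18]{hjorth}. Let a Polish group $G$ act continuously on a Polish space $Z$. Given an open set $U\ni z$ and a neighborhood $V$ of the identity, the \emph{local orbit} of $z$ is the set of points that can be reached from $z$ in finitely many steps, each given by an element of $V$, without leaving $U$. The action is \emph{turbulent} if every orbit is dense and meager and every local orbit is somewhere dense.

Suppose that the action is turbulent. Let $z\mapsto\mathcal M_z$ be a Baire measurable map into the space of structures on $\mathbb N$ for a countable language, which sends points of the same orbit to isomorphic structures. The theorem says that this map sends a comeager set into a single isomorphism class.

\begin{theorem}\label{main}
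Let $T$ be an ergodic transformation and let $\tau$ be a tail with $\sum_k\tau(k)=\infty$. There is a continuous map $\xi\mapsto S_\xi$ from a Cantor space into $\mathcal O_\tau(T)$ with the following properties.
\begin{itemize}
\item[A.] For every ergodic $R$, the set of $\xi$ such that $S_\xi$ is Kakutani equivalent to $R$ is meager. In particular, for generic $\xi$ the transformation $S_\xi$ is not loosely Bernoulli, and it is Kakutani equivalent neither to $T$ nor to $T^{-1}$.
\item[B.] The transformations $S_\xi$ lie in continuum many Kakutani classes.
\item[C.] There is no Baire measurable assignment of countable structures $\xi\mapsto\mathcal M_\xi$ such that, for all $\xi$ and $\xi'$,
$$S_\xi\cong S_{\xi'}\ \Longrightarrow\ \mathcal M_\xi\cong\mathcal M_{\xi'}\ \Longrightarrow\ S_\xi\text{ and }S_{\xi'}\text{ are Kakutani equivalent}.$$
\end{itemize}
So no equivalence relation on $\mathcal O_\tau(T)$ that lies between isomorphism and Kakutani equivalence is classifiable by countable structures.
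\end{theorem}

\begin{proof}
Take the family of Section \ref{construction}. It is continuous, and it lies in $\mathcal O_\tau(T)$ by Proposition \ref{cocycle}. Item A follows from Proposition \ref{small}.A, since there are only three loosely Bernoulli classes. Item B follows from Proposition \ref{small}.B, since $\Xi_0$ has the cardinality of the continuum.

To prove C, regard $\Xi$ as a group under addition modulo $2$. Let $G$ be the subgroup of all $\gamma$ such that
$$\|\gamma\|=\sum_{n,j}2^{-n}\gamma_n(j)<\infty.$$
With the distance $\|\gamma-\gamma'\|$ it is a Polish group, and it acts continuously on $\Xi$ by translation. \\

\noindent{\it Claim. This action is turbulent.}

The orbits are dense because $G$ contains all finitely supported elements. They are meager because the sets $\{\|\gamma\|\leq M\}$ are closed in $\Xi$ and, as $\sum_n2^{-n}K_n=\infty$, have empty interior. Given $\xi\in U$ and $V$, choose $m$ so large that $U$ contains the cylinder of points that agree with $\xi$ up to level $m$, and $V$ contains every element supported on a single coordinate of level larger than $m$. Changing one such coordinate at a time, we see that the local orbit of $\xi$ is dense in this cylinder. This proves the claim. \\

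Suppose that an assignment as in C exists. By Proposition \ref{iso} it sends each $G$-orbit into one isomorphism class. By Hjorth's theorem it sends a comeager set into one isomorphism class. The corresponding transformations $S_\xi$ are all Kakutani equivalent, which contradicts A.
\end{proof}

\begin{corollary}\label{phi}
Suppose that $\varphi$ is sublinear, or that it is non-decreasing and $\liminf_k\varphi(k)/k=0$. Then every ergodic $T$ is $\varphi$-integrably orbit equivalent to all the members of a family as in Theorem \ref{main}. In particular it is $\varphi$-integrably orbit equivalent to continuum many pairwise non Kakutani equivalent transformations, none of which is loosely Bernoulli or Kakutani equivalent to $T$ or $T^{-1}$.
\end{corollary}

\begin{proof}
If $\varphi$ is sublinear, so is $k\mapsto\max_{i\leq k}\varphi(i)$. So it is enough to treat the second case. Choose integers $k_i\geq2^i$ with $\varphi(k_i)/k_i\leq2^{-i}$, and put
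$$\tau(k)=\sum_{i\colon k_i\geq k}\frac1{k_i}.$$
This is a tail, and $\sum_k\tau(k)=\sum_i1=\infty$. Set $\varphi(0)=0$. If $c$ satisfies (\ref{tail}), then
$$\int_{\{c\neq1\}}\varphi(|c|)\,d\mu\leq\sum_{k\geq1}\big(\varphi(k)-\varphi(k-1)\big)\tau(k)=\sum_i\frac{\varphi(k_i)}{k_i}<\infty.$$
Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
If $\varphi$ is non-decreasing and $\liminf_k\varphi(k)/k>0$, then $\varphi$-integrable cocycles are integrable and Belinskaya's theorem applies. So Corollary \ref{phi} decides the problem for every non-decreasing $\varphi$, just as Theorem \ref{main} does for every tail.

Note also that entropy is not what separates these examples. If $\tau(k)=O(1/k)$, the cocycles are $\log$-integrable. Then they have finite Shannon entropy \cite{cjlt}, and every $S_\xi$ has the same entropy as $T$ by a theorem of Kerr and Li \cite{kl}.
\end{remark}

\section{Odometers and sub-$L^1$ orbit equivalence}

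An \emph{odometer} is the addition of $(1,0,0,\dots)$, with carry to the right, on a product $\prod_k\{0,\dots,q_k-1\}$ with $q_k\geq2$ and the uniform measure. A cocycle that is $\varphi$-integrable for every sublinear $\varphi$ is integrable. So in the next result the orbit equivalence has to change with $\varphi$. We obtain it by undoing the rearrangement only at a sparse set of levels.

\begin{theorem}\label{odo}
If $T$ is an odometer, the family in Theorem \ref{main} can be chosen so that every $S_\xi$ is sub-$L^1$ orbit equivalent to $T$. In particular $T$ is sub-$L^1$ orbit equivalent to continuum many pairwise non Kakutani equivalent transformations, none of which is loosely Bernoulli.
\end{theorem}

\begin{proof}
In Section \ref{blocks} the integer $Q_n$ only had to be large enough. So we can take each $Q_n$ to be a product of consecutive $q_k$, group the coordinates accordingly, and write
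$$X=\prod_{n\geq1}\{0,\dots,Q_n-1\},\qquad F_n=\{x\colon x_1=\dots=x_n=0\}.$$
The $n$-block of $x$ consists of the points that agree with $x$ after the $n$-th coordinate. It has exactly $Q_n$ children, and $x_n$ is the rank of the child that contains $x$. The type of this block is a function of $x_{n+1}$.

Fix $\xi$ and an infinite set $\mathcal N=\{n_1<n_2<\cdots\}\subset\mathbb N$. Let $T'$ be the transformation given by the rearrangement that is the identity on the $n$-blocks with $n\in\mathcal N$, and coincides with that of $S_\xi$ on all other blocks. It has the same orbits as $S_\xi$. \\

\noindent{\it Step I. The transformation $T'$ is isomorphic to $T$.}

Let $\Phi(x)_n$ be the rank of the child that contains $x$ in the new list that $T'$ uses for the $n$-block of $x$. Then
$$\Phi(x)_n=\rho_{n,x_{n+1}}(x_n),$$
where each $\rho_{n,a}$ is a permutation of $\{0,\dots,Q_n-1\}$, and it is the identity if $n\in\mathcal N$. Put $n_0=0$. The coordinates of $\Phi(x)$ with index in $(n_{i-1},n_i]$ depend only on the coordinates of $x$ with index in the same interval. They also determine them: we read $x_{n_i}=\Phi(x)_{n_i}$, and then recover $x_{n_i-1},x_{n_i-2},\dots$ in turn.

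So $\Phi$ is a product of bijections of finite sets. Hence it is a measure preserving bijection of $X$, and it maps classes of eventually equal sequences onto such classes. Outside a countable set these classes are the orbits.

Let $x\neq y$ be in the same orbit, and let $n$ be the last index at which they differ. Then $\Phi(x)$ and $\Phi(y)$ agree after the index $n$. Moreover $x$ precedes $y$ in the order of $T'$ if and only if $\Phi(x)_n<\Phi(y)_n$, that is, if and only if $\Phi(x)$ precedes $\Phi(y)$ in the order of $T$. Therefore $\Phi T'=T\Phi$. \\

\noindent{\it Step II. The cocycles between $S_\xi$ and $T'$.}

Let $x\in D_n$. If $n\notin\mathcal N$, then $S_\xi x=T'x$ by (\ref{succ}), and both cocycles equal $1$ at $x$.

If $n\in\mathcal N$, then $T'$ and $T$ list the children of the $n$-block of $x$ in the same way. So $T'x=Tx$, which gives $c_{T'|S_\xi}(x)=c_{T|S_\xi}(x)$. Furthermore $x$ is the last point of a child and $S_\xi x$ is the first point of another one. The number of steps from one to the other depends only on the list of the children and on their sizes. Hence $c_{S_\xi|T'}(x)=c_{S_\xi|T}(x)$.

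Thus, if $c'$ is one of the cocycles between $S_\xi$ and $T'$, and $c$ is the corresponding cocycle between $S_\xi$ and $T$, then
\begin{equation}\label{sparse}
\int\varphi(|c'|)\,d\mu\leq\varphi(1)+\sum_{n\in\mathcal N}\int_{D_n}\varphi(|c|)\,d\mu.
\end{equation}

\noindent{\it Step III. Choice of $\mathcal N$.}

Let $\varphi$ be sublinear. For each $\epsilon>0$ there is $C_\epsilon$ such that $\varphi(k)\leq\epsilon k+C_\epsilon$ for all $k$. By Proposition \ref{cocycle}.B,
$$\int_{D_n}\varphi(|c|)\,d\mu\leq25\epsilon+\frac{C_\epsilon}{\ell_{n-1}}.$$
So for both cocycles these integrals tend to $0$ as $n\to\infty$. Choose $\mathcal N$ so sparse that the series in (\ref{sparse}) converges for both. Then $S_\xi$ is $\varphi$-integrably orbit equivalent to $T'$, which is isomorphic to $T$.

The family $(S_\xi)$ was chosen before $\varphi$, so this proves the first assertion. The second follows from Theorem \ref{main}.B.
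\end{proof}

The same phenomenon occurs for every value of the entropy.

\begin{corollary}\label{positive}
Let $T$ be an odometer and let $U$ be a Bernoulli shift. Then $T\times U$ is sub-$L^1$ orbit equivalent to continuum many pairwise non Kakutani equivalent transformations, none of which is loosely Bernoulli.
\end{corollary}

\begin{proof}
Fix $\xi$ and a sublinear $\varphi$, and take $T'$ as in the previous proof. Write $S_\xi^kx=(T')^{c(x,k)}x$. The transformation
$$\tilde S(x,z)=(S_\xi x,\,U^{c(x,1)}z)$$
has the same orbits as $T'\times U$, and the cocycles are those between $S_\xi$ and $T'$. For almost every $x$ the map $k\mapsto c(x,k)$ is a bijection of $\mathbb Z$. So
$$(x,z)\mapsto\big(x,(z_{c(x,k)})_{k\in\mathbb Z}\big)$$
is a measure preserving bijection. By the identity $c(x,k+1)=c(x,1)+c(S_\xi x,k)$, it conjugates $\tilde S$ to $S_\xi\times U$.

Hence $S_\xi\times U$ is sub-$L^1$ orbit equivalent to $T\times U$. It is an ergodic extension of $S_\xi$, so by Proposition \ref{small}.B these products lie in continuum many Kakutani classes. At most three of these classes are loosely Bernoulli.
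\end{proof}

Note that $T\times U$ itself is loosely Bernoulli, since it is an ergodic compact group extension of $U$ (see \cite{orw}).

\begin{remark}
One may ask whether the conclusion of Theorem \ref{odo} holds for every ergodic $T$. We do not know the answer. Steps II and III work in general, but Step I uses the symmetries of the odometer, and for other transformations there is no reason for $T'$ to be isomorphic to $T$.
\end{remark}

\end{document}
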